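\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\cI{\mathcal I}
\def\cO{\mathcal O}
\def\cX{\mathcal X}
\def\AG{{\rm AG}}
\def\PG{{\rm PG}}
\def\F{{\mathbb F}}
\def\Tr{{\rm Tr}}

\begin{document}

\title{The largest $(n,n-2)$-sets of $\PG(n,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m_n(q)$ be the largest size of a pointset of $\PG(n,q)$ having at most $n$ points in every subspace of codimension two. An elementary count gives $m_n(q)=O(q^2)$, and Pavese recently proved that this order is attained when $4\le n\le 6$. We prove that $m_n(q)=q^2+O(q)$ in these three dimensions and that the order $q^2$ is attained in no higher one: $m_n(q)=O(q^{5/3})$ for every $n\ge 7$, with an exponent that can be taken to tend to $1$ as $n$ grows. We also obtain larger sets for $n=4$ and $n=5$.
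\end{abstract}

\section{Introduction}

Throughout, $\PG(n,q)$ and $\AG(n,q)$ are the projective and the affine space of dimension $n$ over $\F_q$. As in \cite{IV}, an {\em $(r,s)$-set} is a pointset meeting every $s$-dimensional subspace in at most $r$ points. (The definition of \cite{H1983, Pa} adds two non-degeneracy conditions. They do not affect upper bounds, and for our examples see Remark~\ref{nondeg}.) A set is {\em $k$-general} if any $k$ of its points are independent, that is, if it is a $(k-1,k-2)$-set. Caps and arcs are the classical examples. Affine $(r,s)$-sets are studied under the name of subspace evasive sets \cite{DL, ST}, and in coding theory the condition is a bound on a generalized Hamming weight \cite{KLR}. In all asymptotic statements $n$ is fixed and $q\to\infty$.

An $(r,s)$-set of $\PG(n,q)$ has $O(q^{n-s})$ points. This {\em trivial bound} is attained up to a constant factor when $r$ is large enough in terms of $n$ \cite{DL, ST}, and the difficulty is to decide what happens when $r$ is close to $s$. Let $m_n(q)$ denote the largest size of an $(n,n-2)$-set of $\PG(n,q)$. Pavese \cite{Pa} observed that $m_n(q)\le (n!)^{1/(n-1)}q^2+O(q)$. The general bounds of Ihringer and Verstra\"ete \cite{IV}, which improve those of Sudakov and Tomon \cite{ST}, also have order $q^2$ for these parameters. In the other direction, for $q \ge 4$ Pavese found a set of $q^2-q+1$ points of $\AG(6,q)$ that is both $5$-general and a $(6,4)$-set. From it he derived a $4$-general $(5,3)$-set of size $q^2-q$ in $\AG(5,q)$ and a $4$-general set of size $q^2-q+2$ in $\PG(5,q)$. By projection, $m_n(q)$ has order $q^2$ for $4\le n\le 6$.

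This leaves open the leading constant for $n\le 6$, and whether the order $q^2$ persists for $n\ge 7$. We settle both questions and enlarge the examples.

\begin{theorem}\label{main}
\begin{enumerate}
\item[i)] If $4\le n\le 6$ and $q\ge 4$, then
\begin{align*}
q^2+(5-n)q+1\le m_n(q)\le q^2+5q+n+2.
\end{align*}
\item[ii)] If $n\ge 7$, then $m_n(q)=O(q^{5/3})$. Moreover, $m_n(q)=O(q^{1+1/j})$ whenever $j\ge 2$ is an integer and $n\ge 2j^2+j-1$.
\item[iii)] For every $q$, the space $\AG(5,q)$ contains a set of size $q^2+1$ that is both a $(3,2)$-set and a $(5,3)$-set.
\item[iv)] Let $s\ge 3$ and $n\ge s+2$. The trivial bound on $(s+2,s)$-sets of $\PG(n,q)$ is sharp up to a constant factor if and only if $(s,n)\in\{(3,5),(4,6)\}$. In all other cases such a set has $O(q^{n-s-1/3})$ points.
\end{enumerate}
\end{theorem}

In particular Pavese's $(6,4)$-set is asymptotically optimal, and his range of dimensions cannot be extended. The lower bound in i) is his for $n=6$, while for $n=5$ and $n=4$ it replaces $q^2-q$ and $q^2-q-1$. A $4$-general set of size $q^2+1$ in $\PG(5,q)$ was already given by Cooperstein (see \cite[Section 1]{Pa}). What iii) adds is that this size is reached by an affine set that is also a $(5,3)$-set; we have not checked whether the two sets are equivalent.

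Our upper bounds start from the sphere-packing count of Rao \cite{Rao}. The version in \cite{IV} applies when each point of the space has a bounded number of representations as a short combination of points of the set. We allow many representations, note that each coincidence produces a minimal dependent set, and use the fact that two such sets cannot overlap much. The examples are the rational points of del Pezzo surfaces of Picard rank one. These surfaces are not new: they were used to construct codes by Little and Schenck \cite{LS} and by Blache et al.\ \cite{B}, and the relevance of Picard rank one to the dual distance was pointed out by Couvreur \cite{Cv}. Intersections of quadrics appear as $(4,2)$-sets in \cite{IV}.

The upper bounds are proved in Section~\ref{bounds}. Section~\ref{pre} contains two lemmas on surfaces, which are applied in Section~\ref{pg5} to $\PG(5,q)$ and $\PG(6,q)$. Section~\ref{pg4} deals with $\PG(4,q)$. In Section~\ref{high} we estimate how large $r$ must be for $(r,n-2)$-sets of order $q^2$ to exist when $n\ge 7$.

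\section{Upper bounds}\label{bounds}

Fix a vector $v_P$ for each point $P$ of a set $\cX$. A {\em relation} is an element $c\in\F_q^{\cX}$ with $\sum_P c_Pv_P=0$, and a {\em circuit} is a minimal dependent subset of $\cX$. A circuit is the support of exactly $q-1$ relations. We write $c_k$ for the number of circuits of size $k$.

\begin{lemma}\label{circuits}
Let $s<n$, let $w=s+3$, and let $\cX$ be an $(s+2,s)$-set of $\PG(n,q)$ of size $N\ge w$.
\begin{itemize}
\item[i)] If the support of a non-zero relation has size at most $w$, then it is a circuit.
\item[ii)] The union of two distinct circuits has more than $w$ points. In particular at most one circuit has size at most $w/2$.
\item[iii)] If $w/2<k\le w$, then $c_k\le \binom{N}{2k-w}\big/\binom{k}{2k-w}$.
\end{itemize}
\end{lemma}
\begin{proof}
If $w$ points of $\cX$ carried two independent relations, they would lie in a subspace of projective dimension $w-3=s$, which is excluded. Hence the relations supported on any set of at most $w$ points form a space of dimension at most one. This gives i) and ii). By ii), a subset of size $2k-w$ lies in at most one circuit of size $k$, and iii) follows.
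\end{proof}

\begin{lemma}\label{project}
Let $3\le s<n$ and let $\cX$ be an $(s+2,s)$-set of $\PG(n,q)$ of size $N\ge s+3$. Then $\PG(n-1,q)$ contains an $(s+1,s-1)$-set of size $N-1$. In particular $m_n(q)\le m_{n-1}(q)+1$ for $n\ge 5$.
\end{lemma}
\begin{proof}
By Lemma~\ref{circuits} ii), $\cX$ has at most one collinear triple. Choose $P\in\cX$ outside it. The projection from $P$ is injective on $\cX\setminus\{P\}$. Its image is an $(s+1,s-1)$-set, since an $s$-dimensional subspace through $P$ contains at most $s+1$ further points of $\cX$.
\end{proof}

We begin with dimension four, where the count can be done exactly.

\begin{prop}\label{upper4}
If $q\ge 4$, then $m_4(q)\le q^2+5q+6$.
\end{prop}
\begin{proof}
Suppose that $\cX$ is a $(4,2)$-set of $\PG(4,q)$ of size $N=q^2+5q+7$. Apply Lemma~\ref{circuits} ii) with $w=5$. The collinear triples are pairwise disjoint, two circuits of size four share at most two points, and a circuit of size four meets a collinear triple in at most one point. Thus each triple lies in at most one circuit of size four, and the $c_3(3N-8)$ triples having at least two points in a collinear triple lie in none. Therefore
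\begin{align}
4c_4\le \binom N3-c_3(3N-8). \label{pack}
\end{align}
For a point $P$ of $\PG(4,q)$, let $\nu(P)$ be the number of pairs $\{A,B\}\subset\cX$ such that $P\in\langle A,B\rangle\setminus\{A,B\}$. Then $\sum_P\nu(P)=\binom N2(q-1)$.

Consider two distinct pairs counted at the same point $P$. If they overlap, their union is a collinear triple, and $P$ is one of the other $q-2$ points of its line. If they are disjoint, they give a relation with support of size four, so their union is a circuit and $P$ is one of its three diagonal points. Using \eqref{pack} and $3N-8\ge 4(q-2)$, we obtain
\begin{align*}
\sum_P\binom{\nu(P)}{2}=3c_4+3(q-2)c_3\le \frac34\binom N3 .
\end{align*}
Let $\theta=q^4+q^3+q^2+q+1$. By the Cauchy--Schwarz inequality,
\begin{align*}
\binom N2^2(q-1)^2\le\theta\sum_P\nu(P)^2\le\theta\left(\binom N2(q-1)+\frac32\binom N3\right),
\end{align*}
that is, $N(N-1)(q-1)^2\le (N+2q-4)\theta$. But for our value of $N$,
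\begin{align*}
N(N-1)(q-1)^2-(N+2q-4)\theta=8q^4-12q^3-61q^2-29q+39,
\end{align*}
which is positive for $q\ge 4$.
\end{proof}

Together with Lemma~\ref{project}, this proves the upper bound in Theorem~\ref{main} i).

\begin{cor}
If $n\ge4$ and $q\ge 4$, then $m_n(q)\le q^2+5q+n+2$.
\end{cor}

Next we replace secant lines by the subspaces spanned by $t$ points.

\begin{prop}\label{master}
Let $t\ge 2$ and $1\le j\le t$ be integers with $2t+j=s+3$, and let $s<n$. If $\cX$ is an $(s+2,s)$-set of $\PG(n,q)$ of size $N\ge q$, then
\begin{align}
t!\,\frac{q^{n+1-t}}{N^t}+j!\,\frac{q^{n+2-2t}}{N^j}\ge 1-O(q^{-1}). \label{ineq}
\end{align}
Consequently every $(s+2,s)$-set of $\PG(n,q)$ has $O(q^{\alpha})$ points, where
\begin{align*}
\alpha=\max\left\{\frac{n+1-t}{t},\ \frac{n+2-2t}{j}\right\}.
\end{align*}
\end{prop}
\begin{proof}
Put $w=2t+j$. We may assume that $q\ge w$. By Lemma~\ref{circuits} ii), removing at most one point from $\cX$ gives a set $\cX'$ all of whose circuits have size greater than $w/2$. The number of vectors $a\in\F_q^{\cX'}$ with exactly $t$ non-zero entries is
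\begin{align*}
W=\binom{|\cX'|}{t}(q-1)^t=\left(1+O(q^{-1})\right)\frac{(Nq)^t}{t!}.
\end{align*}
Let $Z$ be the number of ordered pairs $(a,b)$ of distinct such vectors with $\sum a_Pv_P=\sum b_Pv_P$. These sums take at most $q^{n+1}$ values, so the Cauchy--Schwarz inequality gives
\begin{align}
W^2\le q^{n+1}(W+Z). \label{cs}
\end{align}

For a pair counted by $Z$, the difference $c=a-b$ is a non-zero relation whose support has size $k=2t-h$, for some $h\ge0$. By Lemma~\ref{circuits} i) this support is a circuit, and hence $k>w/2$. We count the pairs with a given difference $c$. If $h=0$, there are $\binom{2t}{t}$ of them. In general, suppose that $a$ and $b$ are both non-zero in $i$ positions outside the support of $c$ and in $l$ positions inside it. Then $2t=k+l+2i$, that is, $h=l+2i$. The pair is determined by the $i$ outside positions and the values taken there, by the zero patterns of $a$ and $b$ on the support of $c$, and by the values of $a$ in the $l$ positions. Since $q\le (Nq)^{1/2}$, the number of pairs is
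\begin{align*}
O\Big(\sum_{l+2i=h}(Nq)^iq^l\Big)=O\left((Nq)^{h/2}\right).
\end{align*}

We have $2k-w=2t-j-2h$, so Lemma~\ref{circuits} iii) yields
\begin{align*}
c_{2t}\le\frac{j!}{(2t)!}N^{2t-j},\qquad c_{2t-h}=O\left(N^{2t-j-2h}\right).
\end{align*}
Thus $h=0$ contributes at most $j!\,qN^{2t-j}/(t!)^2$ to $Z$. Each $h\ge1$ contributes
\begin{align*}
O\left(qN^{2t-j}\left(q/N^{3}\right)^{h/2}\right)=O\left(N^{2t-j}\right),
\end{align*}
because $N\ge q$. It follows that
\begin{align*}
Z\le\left(1+O(q^{-1})\right)\frac{j!}{(t!)^2}\,qN^{2t-j}.
\end{align*}
Dividing \eqref{cs} by $W^2$ gives \eqref{ineq}. For large $q$, one of the two terms on the left of \eqref{ineq} is at least $1/3$, so $N=O(q^\alpha)$. Sets with fewer than $q$ points also satisfy this bound, as $\alpha\ge1$.
\end{proof}

\begin{cor}\label{large}
If $t\ge2$, $1\le j\le t$ and $n\ge 2t+j-1$, then
\begin{align*}
m_n(q)=O\left(q^{1+\max\{j/t,\,1/j\}}\right).
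\end{align*}
\end{cor}
\begin{proof}
For $n=2t+j-1$, take $s=n-2$ in Proposition~\ref{master}. For larger $n$, use Lemma~\ref{project}.
\end{proof}

The choices $(t,j)=(3,2)$ and $(t,j)=(j^2,j)$ prove Theorem~\ref{main} ii). For instance, the exponent is $5/3$ for $n\ge7$, $3/2$ for $n\ge 9$ and $4/3$ for $n\ge 20$, and it is $1+O(n^{-1/2})$ in general. When $n=7$, inequality \eqref{ineq} reads $6q^5/N^3+2q^3/N^2\ge 1-O(q^{-1})$, so that $m_7(q)\le(\sqrt[3]{6}+o(1))q^{5/3}$.

\begin{cor}\label{general}
Let $s\ge3$, $n\ge s+2$ and $(s,n)\notin\{(3,5),(4,6)\}$. Then an $(s+2,s)$-set of $\PG(n,q)$ has $O(q^{n-s-1/3})$ points.
\end{cor}
\begin{proof}
Lemma~\ref{project} preserves $n-s$, so it suffices to treat $s=3$ with $n\ge6$, and $s=5$ with $n\ge7$. In the first case $(t,j)=(2,2)$ gives $\alpha=\frac{n-1}{2}\le n-3-\frac12$; this case is also covered by \cite{IV}. In the second case $(t,j)=(3,2)$ gives $\alpha=\max\{\frac{n-2}{3},\frac{n-4}{2}\}\le n-5-\frac13$.
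\end{proof}

\section{Preliminary results on surfaces}\label{pre}

\begin{lemma}\label{bezout}
Let $S\subset{\mathbb P}^n$ be a smooth, geometrically irreducible surface of degree $\delta$ over a perfect field $K$, not contained in a hyperplane. Suppose that every curve of $S$ defined over $K$ has degree at least $\delta$. Then a subspace of codimension two defined over $K$ meets $S$ in at most $\delta$ geometric points.
\end{lemma}
\begin{proof}
Write the subspace as $H_1\cap H_2$, with $H_1,H_2$ defined over $K$, and let $C_i$ be the divisor of degree $\delta$ cut on $S$ by $H_i$. If $C_1$ and $C_2$ have a common component, then the union $D$ of their common components is defined over $K$ and has degree at least $\delta$. Hence $C_1=D=C_2$. The two linear forms are then proportional on $S$, which is impossible since $S$ spans ${\mathbb P}^n$. So there is no common component, and $|C_1\cap C_2|\le C_1\cdot C_2=\delta$.
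\end{proof}

A del Pezzo surface $S$ of degree $n\ge3$ is embedded by the complete linear system $|-K_S|$ as a surface of degree $n$ in ${\mathbb P}^n$, and $H^1(S,\cO_S)=0$. We use the following result of Blache et al.\ \cite[Section 3]{B}: if $S$ is defined over $\F_q$ and its Picard group over $\F_q$ is generated by $K_S$, then an anticanonical curve defined over $\F_q$ that is not absolutely irreducible has at most two rational points.

\begin{lemma}\label{dp}
Let $n\in\{5,6\}$ and let $S\subset{\mathbb P}^n$ be an anticanonically embedded del Pezzo surface of degree $n$ over $\F_q$ whose Picard group over $\F_q$ is generated by $K_S$. Then $S(\F_q)$ is an $(n,n-2)$-set and an $(n-1)$-general set.
\end{lemma}
\begin{proof}
The degree of every curve of $S$ defined over $\F_q$ is a multiple of $n$, so the first assertion follows from Lemma~\ref{bezout}.

Let $T$ be a set of $n-1$ rational points, and let $C$ be a hyperplane section defined over $\F_q$ that contains $T$. The curve $C$ is reduced, since its class generates the Picard group, and it is absolutely irreducible, since $|T|\ge3$. By adjunction its dualizing sheaf is $\cO_C$, and $\chi(\cO_C)=0$. Let $\cI_T$ be the ideal sheaf of $T$ in $C$. Then $\cF=\cI_T(1)$ is torsion-free of rank one, and $\chi(\cF)=n-(n-1)=1$.

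If $H^1(C,\cF)\ne0$, Serre duality gives a non-zero map $\cF\to\cO_C$. Such a map is injective with cokernel of finite length, so $\chi(\cF)\le0$, a contradiction. Hence $T$ imposes independent conditions on $H^0(C,\cO_C(1))$. Since $H^1(S,\cO_S)=0$, every section in this space is the restriction of a linear form. Therefore the points of $T$ are independent.
\end{proof}

\section{$4$-general sets and $(5,3)$-sets in $\AG(5,q)$}\label{pg5}

We recall the surface of \cite[Section 5]{B}. Let $\cC$ be a non-degenerate conic of $\PG(2,q)$. Choose a point $P_1$ of $\cC$ defined over $\F_{q^5}$ but not over $\F_q$, and let $P_{i+1}$ be the Frobenius image of $P_i$, with indices modulo $5$. Blowing up these five points gives a del Pezzo surface of degree four with $q^2+q+1$ rational points. Let $L$ be the class of a line and let $E$ be the sum of the five exceptional curves. The strict transform of $\cC$ is a $(-1)$-curve of class $2L-E$. Contracting it gives a del Pezzo surface $S$ of degree five with $q^2+1$ rational points.

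A class on $S$ defined over $\F_q$ pulls back to a class $aL-bE$ orthogonal to $2L-E$, so $2a=5b$. Hence the Picard group of $S$ over $\F_q$ is generated by $-K_S$, whose pull-back is $5L-2E$.

\begin{theorem}\label{th5}
For every $q$, the set $S(\F_q)$ is a $4$-general set and a $(5,3)$-set of size $q^2+1$ contained in an affine space $\AG(5,q)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{dp}, it only remains to find a hyperplane of $\PG(5,q)$ disjoint from $S(\F_q)$. The union of the five lines $P_iP_{i+1}$ is defined over $\F_q$ and has multiplicity two at each $P_i$. Its strict transform has class $5L-2E$ and is disjoint from the strict transform of $\cC$, so it maps isomorphically onto a hyperplane section of $S$. The Frobenius map permutes the five components cyclically, so a rational point of this section would lie on all of them. But the five lines are not concurrent.
\end{proof}

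This proves Theorem~\ref{main} iii) and the lower bound in i) for $n=5$. By \cite[Section 4]{B}, for every $q$ there is also a del Pezzo surface of degree six with $q^2-q+1$ rational points whose Picard group over $\F_q$ is generated by the canonical class. Lemma~\ref{dp} then gives a second proof of Pavese's bound $m_6(q)\ge q^2-q+1$. These two examples and Corollary~\ref{general} prove Theorem~\ref{main} iv).

\section{A construction of $(4,2)$-sets in $\PG(4,q)$}\label{pg4}

In dimension four we work directly with pencils of quadrics, in a way that covers every characteristic.

\begin{lemma}\label{pencil}
For every $q$ there are quadratic forms $Q_1,Q_2$ on $\F_q^5$ such that
\begin{itemize}
\item[i)] $\lambda Q_1+\mu Q_2$ is non-singular for all $(\lambda,\mu)\in\F_q^2\setminus\{(0,0)\}$;
\item[ii)] some $\F_{q^2}$-linear combination $Q$ of $Q_1$ and $Q_2$ defines a cone in $\PG(4,q^2)$ whose base is an elliptic quadric and whose vertex is a point not on $Q_1=0$.
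\end{itemize}
\end{lemma}
\begin{proof}
Let $q$ be odd. Choose $\xi\in\F_{q^3}\setminus\F_q$, $\phi\in\F_{q^2}\setminus\F_q$ and $\beta\in\F_{q^2}\setminus\{0\}$. For $(x,y)\in\F_{q^3}\oplus\F_{q^2}$ put
\begin{align*}
Q_1=\Tr_{q^3/q}(x^2)+\Tr_{q^2/q}(\beta y^2),\qquad Q_2=\Tr_{q^3/q}(\xi x^2)+\Tr_{q^2/q}(\beta\phi y^2).
\end{align*}
Property i) holds because $\lambda+\mu\xi$ and $\lambda+\mu\phi$ are non-zero. After extending scalars to $\F_{q^2}$, the $\F_q$-linear forms $y_0=y$ and $y_1=y^q$ are coordinates on the second summand, and
\begin{align*}
Q=Q_2-\phi Q_1=A(x)+\beta^q(\phi^q-\phi)y_1^2 .
\end{align*}
The ternary form $A$ does not depend on $\beta$. It is non-singular, since over $\F_{q^6}$ it is diagonal with coefficients $\xi^{q^i}-\phi\neq0$. Thus $Q$ is a cone with vertex $x=0$, $y_1=0$, where $Q_1=\beta y_0^2\ne0$. The type of its base depends on whether its determinant is a square in $\F_{q^2}$, so we can choose $\beta$ to make it elliptic.

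Let $q$ be even. In coordinates $x_0,x_1,x_2,y_0,y_1$ put
\begin{align*}
Q_1=x_0y_0+x_1y_1+a(x)^2+g_1(y),\qquad Q_2=x_1y_0+x_2y_1+b(x)^2+g_2(y),
\end{align*}
where $a,b$ are linear forms and $g_1,g_2$ are quadratic forms over $\F_q$, to be chosen. The polar form of $\lambda Q_1+\mu Q_2$ has rank four, and its radical is spanned by $v=(\mu^2,\lambda\mu,\lambda^2,0,0)$. The value of $\lambda Q_1+\mu Q_2$ at $v$ is
\begin{align*}
\Delta(\lambda,\mu)=\lambda\, a(\mu^2,\lambda\mu,\lambda^2)^2+\mu\, b(\mu^2,\lambda\mu,\lambda^2)^2 .
\end{align*}
Every binary quintic over $\F_q$ has this form. Choose $a,b$ so that $\Delta$ is the product of an irreducible quadratic and an irreducible cubic. Then i) holds.

Let $\phi\in\F_{q^2}\setminus\F_q$ satisfy $\Delta(\phi,1)=0$. Put $v=(1,\phi,\phi^2,0,0)$, $X_0=\phi x_0+x_1$ and $X_1=\phi x_1+x_2$. The linear form $\sqrt\phi\,a+b$ vanishes at $v$, and it is non-zero because $\sqrt\phi\notin\F_q$. So it equals $e_0X_0+e_1X_1$ with $(e_0,e_1)\ne(0,0)$, and
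\begin{align*}
Q=\phi Q_1+Q_2=(e_0^2X_0^2+X_0y_0)+(e_1^2X_1^2+X_1y_1)+(\phi g_1+g_2)(y).
\end{align*}
Take $i$ with $e_i\ne0$, and $\gamma\in\F_{q^2}$ such that $e_i^2X_i^2+X_iy_i+\gamma y_i^2$ is irreducible over $\F_{q^2}$. Since $\{\phi,1\}$ is a basis of $\F_{q^2}$ over $\F_q$, we can choose $g_1,g_2$ with $\phi g_1+g_2=\gamma y_i^2$. Then $Q$ is the orthogonal sum of an anisotropic and a hyperbolic binary form, so it defines a cone with vertex $v$ over an elliptic quadric. If $Q_1(v)=0$, then $a(v)=b(v)=0$ and $\phi$ is a multiple root of $\Delta(\lambda,1)$, which is not the case.
\end{proof}

\begin{theorem}\label{th4}
For every $q$, the common zeros of $Q_1$ and $Q_2$ in $\PG(4,q)$ form a $(4,2)$-set of size $q^2+q+1$.
\end{theorem}
\begin{proof}
Let $\cX$ be this set. Each of the $q+1$ quadrics of the pencil is non-singular, so it has $q^3+q^2+q+1$ points and contains no plane. A point outside $\cX$ lies on exactly one of them. Hence
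\begin{align*}
(q+1)(q^3+q^2+q+1)=q^4+q^3+q^2+q+1+q|\cX|,
\end{align*}
and $|\cX|=q^2+q+1$.

Every line of $\PG(4,q^2)$ on the cone $Q=0$ passes through its vertex, which is not on $Q_1=0$. So $Q_1$ and $Q_2$ do not both vanish on a line of $\PG(4,q)$. Now let $\pi$ be a plane. The restrictions of $Q_1$ and $Q_2$ to $\pi$ are linearly independent, and they have no common linear factor over $\F_q$. They are therefore coprime, and $|\pi\cap\cX|\le4$ by B\'ezout's theorem.
\end{proof}

The proof of Theorem~\ref{main} is complete.

\begin{remark}\label{nondeg}
In \cite{H1983, Pa} an $(r,s)$-set is also required to span the space and to have $r+2$ points in some $(s+1)$-dimensional subspace. For $q\ge4$ the sets of Theorems~\ref{th5} and~\ref{th4} have these properties. Indeed, an $(n,n-2)$-set failing either one has at most $n-1+2(q+1)$ points. To see this, use the $q+1$ hyperplanes through $n-1$ independent points, or, if the set lies in a hyperplane $H$, the $q+1$ hyperplanes of $H$ through $n-2$ independent points. Also, some solid contains five points of the set of Theorem~\ref{th5}, because $q^2+1$ exceeds the bound of \cite[Proposition 2.3]{Pa} on $5$-general sets of $\PG(5,q)$.
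\end{remark}

\section{$(r,n-2)$-sets of order $q^2$ in higher dimension}\label{high}

Let $\rho(n)$ be the least $r$ for which there is a constant $\kappa>0$ such that, for infinitely many $q$, the space $\PG(n,q)$ contains an $(r,n-2)$-set with at least $\kappa q^2$ points. By Theorem~\ref{main}, for $n\ge 4$ we have $\rho(n)\le n$ if and only if $n\le6$. Here we show that $\rho(n)-n$ is unbounded, while $\rho(n)$ grows only linearly.

\begin{prop}
For $n\ge4$,
\begin{align*}
n-1+\left\lfloor\log_3\frac{2n+5}{7}\right\rfloor\le\rho(n)\le 2n-2 .
\end{align*}
\end{prop}
\begin{proof}
Let $\cX$ be an $(r,n-2)$-set with at least $\kappa q^2$ points, where $q$ is large. Define the {\em excess} of a subspace $U$ of $\F_q^{n+1}$ as $|\cX\cap\PG(U)|-\dim U$. Suppose that $U$ has codimension $d\ge2$, so that it contains at most $r$ points of $\cX$, and put $t=\lfloor d/3\rfloor+1$. The points of $\cX$ outside $U$ have $\Omega(q^{3t})$ linear combinations with $t$ non-zero coefficients. This is more than $q^d$, so two of them agree modulo $U$. Hence some set of at most $2t$ points outside $U$ is dependent modulo $U$. Adjoining it increases the excess and leaves a codimension $d'\ge d-(2t-1)\ge d/3-1$.

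Start from $U=0$. After $e$ steps the excess is at least $e$, and the codimension is at least $(n+\frac52)3^{-e}-\frac32$. This is at least two as long as $3^e\le(2n+5)/7$. Adjoining further points of $\cX$ one at a time does not decrease the excess, so we reach a subspace of codimension two containing at least $n-1+e$ points. This proves the lower bound.

For the upper bound, take a smooth complex K3 surface of degree $2n-2$ spanning ${\mathbb P}^n$ whose Picard group is generated by the hyperplane class. Such surfaces exist for all $n\ge3$ (see \cite{Hu}). By Lemma~\ref{bezout}, every subspace of codimension two meets it in a finite set. Spread the surface out to a smooth projective family with geometrically irreducible fibres over a finitely generated subring $R$ of $\mathbb C$. In the Grassmannian over $R$, the subspaces of codimension two meeting the fibre in positive dimension form a closed set. Its image in ${\rm Spec}\,R$ is closed and misses the generic point. A closed point outside this image gives a surface of degree $2n-2$ over a finite field $\F_{q_0}$ that meets every subspace of codimension two in finitely many points, and hence in at most $2n-2$. For $q=q_0^i$, this surface has $(1+o(1))q^2$ rational points by the Lang--Weil estimate \cite{LW}.
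\end{proof}

\section{Conclusion}

For $n\ge4$, the largest $(n,n-2)$-sets of $\PG(n,q)$ have order $q^2$ precisely when $n\le6$, and then their size is $q^2+O(q)$. The following points remain open.
\begin{enumerate}
\item[{\em i)}] We have not determined the coefficient of $q$. Is $m_n(q)=q^2+(5-n)q+1$ for $4\le n\le 6$ and large $q$?
\item[{\em ii)}] For $n\ge7$ we know no example with more than $O(q)$ points, so the order of $m_n(q)$ is undecided. Every $n$-general set of $\PG(n,q)$ is an $(n,n-2)$-set. A bound $m_n(q)=O(q)$ would therefore bound linearly the length of almost MDS codes of redundancy $n+1$, which as far as we know is also open.
\item[{\em iii)}] For sets that are only required to be $4$-general in $\PG(5,q)$, or $5$-general in $\PG(6,q)$, the leading constant is still only known to lie between $1$ and $\sqrt2$. We have also not improved the $4$-general set of $\PG(13,q)$ given in \cite{Pa}.
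\end{enumerate}

\begin{thebibliography}{99}

\bibitem{B} R. Blache, A. Couvreur, E. Hallouin, D. Madore, J. Nardi, M. Rambaud, H. Randriam, Anticanonical codes from del Pezzo surfaces with Picard rank one, {\em Trans. Amer. Math. Soc.} 373 (2020); arXiv:1903.09397.

\bibitem{Cv} A. Couvreur, Differential approach for the study of duals of algebraic-geometric codes on surfaces, arXiv:0905.2341.

\bibitem{DL} Z. Dvir, S. Lovett, Subspace evasive sets, {\em Proc. STOC 2012}; arXiv:1110.5696.

\bibitem{H1983} J. W. P. Hirschfeld, Maximum sets in finite projective spaces, in {\em Surveys in Combinatorics}, London Math. Soc. Lecture Note Ser. 82, 1983, 55--76.

\bibitem{Hu} D. Huybrechts, {\em Lectures on K3 Surfaces}, Cambridge University Press, 2016.

\bibitem{IV} F. Ihringer, J. Verstra\"ete, Large $(k;r,s;n,q)$-sets in projective spaces, arXiv:2211.04329.

\bibitem{KLR} S. Kurz, I. Landjev, A. Rousseva, Optimal codes and arcs for the generalized Hamming weights, arXiv:2601.00250.

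\bibitem{LW} S. Lang, A. Weil, Number of points of varieties in finite fields, {\em Amer. J. Math.} 76 (1954), 819--827.

\bibitem{LS} J. Little, H. Schenck, Codes from surfaces with small Picard number, arXiv:1803.00486.

\bibitem{Pa} F. Pavese, $(r,s)$-sets from Desarguesian ovoids, arXiv:2605.22289.

\bibitem{Rao} C. R. Rao, Factorial experiments derivable from combinatorial arrangements of arrays, {\em Suppl. J. Roy. Statist. Soc.} 9 (1947), 128--139.

\bibitem{ST} B. Sudakov, I. Tomon, Evasive sets, covering by subspaces, and point-hyperplane incidences, arXiv:2207.13077.

\end{thebibliography}

\end{document}
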